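\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Derangements in simple groups]{Derangements in Simple Groups without Maximal Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of {\L}uczak--Pyber and
Fulman--Guralnick, conjectured by Boston and Shalev, that the proportion
of derangements in a transitive finite simple group is at least an
absolute positive constant. The proof uses no description of maximal
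subgroups, no bounds on numbers of conjugacy classes and no generating
functions. In bounded rank it rests on Steinberg's count of maximal tori.
For alternating and classical groups it is an induction that removes one
cycle at a time.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Suppose that a finite group $G$ acts transitively on a set $X$ with at
least two points. The elements that move every point are the derangements
of $G$, and $\delta(G,X)$ denotes their proportion in $G$. Jordan showed
that derangements exist. Cameron and Cohen \cite{CC} showed that
$\delta(G,X)\ge 1/|X|$, a bound attained by the sharply $2$-transitive
groups. Boston et al.\ \cite{B} and Shalev suggested that simple groups
behave much better, and this is now a theorem.

\begin{theorem}\label{main}
There is an absolute constant $\delta>0$ such that $\delta(G,X)>\delta$
whenever a finite nonabelian simple group $G$ acts transitively on a set
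$X$ with $|X|>1$.
\end{theorem}

For alternating groups this comes from work of Dixon \cite{D} and
{\L}uczak and Pyber \cite{LP}. Fulman and Guralnick announced the general
result in \cite[Theorem 1.3]{FG1}, proved it there in bounded rank, and
completed the proof in \cite{FG2,FG3,FG4}. They take the point stabilizer
to be maximal and estimate the union of its conjugates, family by family.
Eberhard and Garzoni \cite{EG} found a second route for groups of Lie
type. It treats the subspace, imprimitive and extension field actions
through the anatomy of polynomials, and relies on the work of Fulman and
Guralnick for the other actions. See \cite{FG5} for further estimates and
\cite{H} for a recent survey.

Our purpose is to prove Theorem \ref{main} without determining the point
stabilizer. The classification of finite simple groups is used only as a
list of the groups to be considered. Beyond it we need the textbook
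structure of these groups and four classical theorems, due to Steinberg,
Glauberman, Zsigmondy and Galois, which are stated in \S\ref{bounded}. We
also recover the coset version in bounded rank \cite[Theorem 4.4]{FG1}, in
the following form.

\begin{theorem}\label{cosets}
For each $\ell$ there is a $q_0$ with the following property. Let $S$ be a
simple group of Lie type over $\F_q$, with $q\ge q_0$, whose ambient
algebraic group has rank at most $\ell$ and Weyl group $W$. Let $C$ be a
coset of $S$ in its group of inner-diagonal automorphisms. If $\gen C$
acts on $X$, with $S$ transitive and $|X|>1$, then the proportion of
derangements in $C$ is at least $1/(4|W|)$.
\end{theorem}

The longer arguments give information that ours does not. They show that
$\delta=.016$ works with finitely many exceptions, and that the proportion
of derangements tends to $1$ in many families of actions \cite{FG4}.

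Here is the idea. An element fixes one point on average, so if
derangements are rare then most elements fix exactly one point. That point
is then fixed by the centralizer of the element. In bounded rank this
gives an equivariant map from the set of maximal tori to $X$. The number
of maximal tori is a power of the characteristic, and a congruence forces
$|X|=1$. In large rank we split off a cycle of a permutation, or the
analogous block of a matrix, and let the remaining smaller group act on
the fixed points of that cycle in $X$. The mean distance of the number of
fixed points from $1$ does not increase under this operation. The smaller
action can have a global fixed point, but only for $O(\sqrt n)$ cycle
lengths, where $n$ is the degree or dimension. An induction can afford
that loss.

Several ingredients are borrowed. The orbit count in a coset is taken from
\cite{GW} and \cite[\S7]{FG1}. The remark about centralizers is used for
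groups of diagonal type in \cite[\S8]{FG1}, and the count of regular
elements by maximal tori appears in \cite[\S4]{FG1}. Weighting a cycle by
its length is a standard device for random permutations \cite{F}, and is
used for polynomials in \cite[\S2]{EG}. Lemma \ref{factor} is modelled on
Jordan's treatment of groups containing a $3$-cycle.

In \S\ref{coset} we introduce the quantity on which the induction runs.
Groups of bounded rank are treated in \S\ref{bounded} and alternating
groups in \S\ref{alternating}. In \S\ref{classical} we carry the
alternating argument over to classical groups and deduce Theorem
\ref{main}.

\section{Fixed Points in a Coset}\label{coset}

The induction produces cosets and intransitive actions, so we allow both
from the start. Let $C$ be a coset of a normal subgroup $S$ of a finite
group, and put $L=\gen C$, so that $S\le L$. For a finite $L$-set $X$,
possibly empty, let $f_X(g)$ be the number of fixed points of $g$, and set
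$$
\Delta(C,X)=\frac1{|C|}\sum_{g\in C}|f_X(g)-1|.
$$
Let $\eps(C)$ be the minimum of $\Delta(C,X)$ over all $X$ in which no
point is fixed by the whole of $L$. The minimum exists because
$|C|\Delta(C,X)$ is an integer, and the empty set shows that
$\eps(C)\le1$.

\begin{lemma}\label{orbit}
\begin{enumerate}
\item If $S$ is transitive on $X$, then the proportion of derangements in
$C$ is $\Delta(C,X)/2$.
\item If $\eps(C)<1$, then $\eps(C)=\Delta(C,X)$ for some $X$ with $|X|>1$
on which $S$ is transitive.
\end{enumerate}
\end{lemma}

\begin{proof}
A point $x$ is fixed by $|S_x|$ elements of $C$ if its $S$-orbit is
$C$-stable, and by none otherwise. So the mean of $f_X$ on $C$ is the
number $k$ of $C$-stable $S$-orbits. When $k=1$, the positive and negative
parts of $f_X-1$ have the same sum, which gives (1).

For (2), take $X$ attaining $\eps(C)$. Since $|k-1|\le\Delta(C,X)<1$,
exactly one $S$-orbit is $C$-stable. It contains all fixed points of
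elements of $C$ and is not a single point, so we may replace $X$ by it.
\end{proof}

Write $X^A$ for the set of points fixed by a subgroup $A$. The next lemma
drives the induction.

\begin{lemma}\label{key}
If $A\le L$ centralizes $g\in L$ and $Y=X^A$, then
$$|f_Y(g)-1|\le|f_X(g)-1|.$$
\end{lemma}

\begin{proof}
We have $0\le f_Y(g)\le f_X(g)$, which suffices unless $f_X(g)=1$. In that
case $A$ fixes the unique fixed point of $g$, so $f_Y(g)=1$.
\end{proof}

\section{Groups of Bounded Rank}\label{bounded}

Let $\bG$ be a connected reductive group over $\overline{\F}_p$ whose
derived group is simple of rank at most $\ell$. Let $W$ be its Weyl group
and $\sigma$ a Steinberg endomorphism. Let $q$ be the common absolute
value of the eigenvalues of $\sigma$ on the character group of a
$\sigma$-stable maximal torus of the derived group. Let $S$ be the
subgroup of $\bG_\sigma$ generated by its unipotent elements. Throughout
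the section $q$ is large in terms of $\ell$. We shall prove:

\begin{theorem}\label{rank}
If $q$ is large enough in terms of $\ell$, then $\eps(C)\ge1/(2|W|)$ for
every coset $C$ of $S$ in $\bG_\sigma$.
\end{theorem}

Theorem \ref{cosets} follows from Lemma \ref{orbit}(1) on taking $\bG$
adjoint.

We first recall some structure theory; see \cite{Ca,MT,St}. The group $S$
is the image of the group of $\sigma$-fixed points of the simply connected
cover of $[\bG,\bG]$, and $\bG_\sigma=S\bT_\sigma$ for every
$\sigma$-stable maximal torus $\bT$. Fix such a torus $\bT_0$ inside a
$\sigma$-stable Borel subgroup. The $\sigma$-fixed unipotent elements of
this Borel subgroup form a Sylow $p$-subgroup $U$ of $\bG_\sigma$.

Each $\sigma$-orbit of simple roots defines a Levi subgroup $\bM\ge\bT_0$,
which we call \emph{minimal}. It has type $A_1^k$ ($k\le3$), $A_2$, $B_2$
or $G_2$, so the order of its Weyl group divides $24$. The unipotent
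elements of $\bM_\sigma$ generate a central quotient $K$ of $SL_2(s)$,
$SU_3(s)$, ${}^2B_2(s)$ or ${}^2G_2(s)$, where $s\ge q$, and these groups
$K$ together generate $S$. The Sylow $p$-subgroup $P=U\cap\bM$ of $K$ has
order $s$, $s^3$, $s^2$ or $s^3$ respectively. It has $|P|+1$ conjugates
in $K$, any two of which meet trivially. The index $|N_K(P):P|$ divides
$s-1$, or $s^2-1$ in the unitary case.

We also use the following theorems.
\begin{itemize}
\item (Steinberg \cite[14.16]{St}; see \cite[Theorem 3.4.1]{Ca}.) A
connected reductive group $\mathbf H$ with a Steinberg endomorphism
$\sigma$ has exactly $|\mathbf H_\sigma|_p^2$ $\sigma$-stable maximal
tori.
\item (Glauberman; see \cite[Lemma 3.24]{I}.) If a finite group
$U\rtimes A$ acts on $X$, where $U$ is a transitive $p$-group and $A$ is a
$p'$-group, then $C_U(A)$ is transitive on $X^A$.
\item (Zsigmondy \cite{Z}.) If $k\ge3$ and $p^k\ne64$, then $p$ has
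multiplicative order $k$ modulo some prime.
\item (Galois; see \cite[II.8.28]{Hu}.) For $p>11$, the group $SL_2(p)$
has no subgroup of index $p$.
\end{itemize}

\begin{lemma}\label{roots}
Fix $b$, and let $q$ be large in terms of $\ell$ and $b$.
\begin{enumerate}
\item Each root of a $\sigma$-stable maximal torus $\bT$ takes at least
$b$ values on $\bT\cap S$.
\item If $\bM$ is minimal, each root of $\bT_0$ that is not a root of
$\bM$ takes at least $b$ values on $Z(\bM)\cap S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\bG$ is simple and simply connected, so that
$S=\bG_\sigma$. Let $\bZ$ be $\bT$ or $Z(\bM)^\circ$. The root restricts
to a nonzero character $\beta$ of $\bZ$. If $\beta$ takes $k$ values on
$\bZ_\sigma$, then $k\beta$ factors through the Lang map of $\bZ$, so
$k\beta=(\sigma-1)\gamma$ for a character $\gamma\ne0$. In the Euclidean
norm induced from the weight lattice, $\sigma$ is $q$ times an isometry.
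Hence $k\|\beta\|\ge(q-1)\|\gamma\|$. Given $\ell$, there are only
finitely many possibilities for the normed character lattice of $\bZ$ and
for $\beta$, so $\|\gamma\|/\|\beta\|$ is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Let $L=\gen C$ act on $X$ with $S$ transitive and $\Delta(C,X)<1/(2|W|)$.
By Lemma \ref{orbit}(2), it is enough to show that $|X|=1$.

\emph{Step 1: $U$ is transitive on $X$.}
Let $\bT$ be a $\sigma$-stable maximal torus. Then $\bT\cap C$ is a coset
of $\bT\cap S$. By Lemma \ref{roots}(1), at least half of its elements are
killed by no root, and so lie in no other maximal torus. The torus $\bT$
has at least $|S|/(|W||\bT\cap S|)$ conjugates under $S$, and these
therefore cover at least $|C|/(2|W|)$ elements of $C$. By our assumption
on $\Delta$, some element of $\bT\cap C$ has exactly one fixed point. Hence
the abelian group $\bT\cap L$ has exactly one fixed point, which we call
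$x(\bT)$.

The map $\bT\mapsto x(\bT)$ is $S$-equivariant, so its fibres have equal
size. By Steinberg's theorem $|X|$ divides $|U|^2$. Thus $|X|$ is a power
of $p$, and the Sylow $p$-subgroup $U$ of $S$ is transitive.

\emph{Step 2: reduction to rank one.}
Let $\bM$ be minimal, with $K$ and $P$ as above. Put $A=Z(\bM)\cap S$ and
$Y=X^A$. Then $K$ acts on $Y$, and $Y$ contains $x(\bT)$ whenever
$\bT\le\bM$. Lemma \ref{roots}(2) gives $C_U(A)=P$, so $P$ is transitive
on $Y$ by Glauberman's theorem. It suffices to prove that $|Y|=1$. For
then every $K$ fixes $x(\bT_0)$, and hence so does $S$.

\emph{Step 3: a congruence.}
Write $|P|=p^a$; we may assume that $|P|>11$. If $a=1$, then $|Y|=1$ by
Galois's theorem. If $a>1$, choose a prime $r$ modulo which $p$ has order
$2a$. Then $r\ge5$, and $r$ divides $|P|+1$ but not $|N_K(P)|$. Let
$y\in K$ have order $r$. It normalizes no Sylow $p$-subgroup of $K$, so it
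centralizes no nontrivial unipotent element of $\bM_\sigma$. The reductive
group $\bT_1=C_{\bM}(y)^\circ$ is therefore a $\sigma$-stable maximal
torus. Since $r\nmid24$, any maximal torus of $\bM$ normalized by $y$
contains $y$, and so equals $\bT_1$.

Now restrict the map $\bT\mapsto x(\bT)$ to the $|P|^2$ $\sigma$-stable
maximal tori of $\bM$. Its fibres over $Y$ all have size $|P|^2/|Y|$, and
$y$ acts on the fibre through $\bT_1$ with exactly one fixed point. Thus
$$|P|^2/|Y|\equiv1\pmod r.$$
The left side is $p^i$ with $a\le i\le2a$. The choice of $r$ gives $i=2a$,
that is, $|Y|=1$.
\end{proof}

\section{Alternating Groups}\label{alternating}

We next treat alternating groups, where the induction is easiest to see.

\begin{theorem}\label{alt}
The numbers $\eps(C)$, for $C$ a coset of $A_n$ in $S_n$ and $n\ge12$, are
bounded away from zero.
\end{theorem}

The following recurrence will serve for the classical groups as well.

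\begin{lemma}\label{recurrence}
Let $(\eps_n)_{n\ge12}$ be positive numbers. Suppose that for each large
$n$, either $\eps_n\ge1$ or
\begin{equation}\label{rec}
\eps_n\ge\Bigl(1-\frac1n\Bigr)\frac{\kappa}{n}\sum_{m\in M}\eps_m
\end{equation}
for some $\kappa\in\{1,2\}$ and some set $M$ obtained by deleting at most
$3\sqrt n$ elements from $\{m: 12\le m<n,\ m\equiv n \bmod\kappa\}$. Then
$\inf\eps_n>0$.
\end{lemma}

\begin{proof}
Put $h(m)=1+m^{-1/3}$. Comparison with an integral gives
$$
\Bigl(1-\frac1n\Bigr)\frac\kappa n\sum_{m\in M}h(m)
=1+\frac32n^{-1/3}+O(n^{-1/2}),
$$
uniformly in $\kappa$ and $M$. Choose $n_0$ so that, for $n>n_0$, the
hypothesis holds and this expression is at least $h(n)$. Choose
$0<c\le1/2$ with $\eps_n\ge c\,h(n)$ for $12\le n\le n_0$. By induction
the same inequality holds for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
Let $V$ be a set of size $n\ge12$ and $S=\Alt(V)$. Choose the coset $C$ of
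$S$ in $\Sym(V)$ that minimizes $\eps(C)$, and put $\eps_n=\eps(C)$ and
$L=\gen C$. We verify the hypotheses of Lemma \ref{recurrence}. We may
suppose that $\eps_n<1$, so that $\eps_n=\Delta(C,X)$ with $S$ transitive
on $X$ and $|X|>1$.

If $\eps_n=0$, every element of $C$ has exactly one fixed point. Then
$1\notin C$, so $C$ contains two disjoint transpositions. They commute, so
they fix the same point, and this point is fixed by both of their
centralizers. These centralizers generate $\Sym(V)$, a contradiction. Hence
$\eps_n>0$.

For $x\in X$, let $N_x$ be the group generated by the $3$-cycles in $S_x$.
A transitive group generated by $3$-cycles is alternating, so $N_x$ is
intransitive on $V$. Let $Z$ be the set of its orbit lengths, which does
not depend on $x$. The members of $Z$ are distinct positive integers with
sum at most $n$, so $|Z|\le\sqrt{2n}$. Let
$M=\{12,\dots,n-2\}\setminus Z$.

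Let $c\in\Sym(V)$ be a cycle of length $e=n-m$, where $m\in M$, and let
$U$ be the set of points of $V$ that it fixes. The elements of $C$ having
$c$ as one of their cycles form a coset $D_c$ of $\Alt(U)$. Put
$A=\gen c\cap L$ and $Y=X^A$. The group $\gen{D_c}$ centralizes $A$, and
it acts on $Y$ through its restriction to $U$.

We claim that $\gen{D_c}$ fixes no point $x\in Y$. Otherwise
$\Alt(U)\le N_x$, so $U$ lies in an orbit $B$ of $N_x$. The elements of
$D_c$ normalize $N_x$ and preserve $U$, so they preserve $B$. They are
transitive on $V\setminus U$, and $B\ne V$. Thus $B=U$, contrary to
$m\notin Z$.

The claim and Lemma \ref{key} give
$$
\sum_{g\in D_c}|f_X(g)-1|\ge\sum_{g\in D_c}|f_Y(g)-1|\ge|D_c|\,\eps_m.
$$
There are $n!/(m!\,e)$ cycles of length $e$, so the corresponding numbers
$|D_c|$ have sum $|C|/e$. The lengths of the cycles of any one permutation
have sum $n$. Therefore
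$$
\eps_n\ge\frac1{|C|}\sum_c\frac en\sum_{g\in D_c}|f_X(g)-1|
\ge\frac1n\sum_{m\in M}\eps_m,
$$
and Lemma \ref{recurrence} applies.
\end{proof}

\section{Classical Groups}\label{classical}

Let $V$ be a space of dimension $n\ge12$ over $\F_q$ (over $\F_{q^2}$ in
the unitary case). It carries either no form or a nondegenerate hermitian,
alternating or quadratic form. A quadratic form is required to have
nondegenerate polarization; no simple group is lost, since
$\Omega_{2k+1}(q)\cong Sp_{2k}(q)$ for even $q$. Put
$$
I(V)=GL,\ GU,\ Sp,\ SO\qquad\text{and}\qquad S(V)=SL,\ SU,\ Sp,\ \Omega
$$
respectively. Here $SO$ means the group of rational points of the
connected orthogonal group, so these pairs are of the form $(\bG_\sigma,S)$
considered in \S\ref{bounded}. Our goal is:

\begin{theorem}\label{class}
The numbers $\eps(C)$, for $C$ a coset of $S(V)$ in $I(V)$, are bounded
away from zero independently of $V$.
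\end{theorem}

We use the elementary geometry of these groups freely \cite{T}. The group
$S(V)$ is quasisimple, irreducible on $V$, transitive on singular
$1$-spaces, and of index at most $q+1$ in $I(V)$. When there is a form, a
decomposition $V=U\oplus E$ is understood to be orthogonal. Maps on one
summand are extended by the identity on the other. If $\dim U\ge12$, the
natural map $I(U)/S(U)\to I(V)/S(V)$ is an isomorphism, and $S(U)$ and
$S(V)$ have the same index in their full isometry groups. The isometry
group of a space with no form is its general linear group.

We begin with the substitute for generation by $3$-cycles. Suppose that
$V$ has a form, and let $(v,w)$ be a hyperbolic pair. Let $Q_v\le S(V)$ be
the group of isometries that fix $v$ and act trivially on
$v^\perp/\gen v$. Each $u\in Q_v$ has $\dim[V,u]\le2$. For a subspace $R$
containing $v$ and $w$, put
$$Q_v(R)=\{u\in Q_v:[V,u]\le R\}.$$
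The map $u\mapsto uw-w$ induces a homomorphism of $Q_v$ onto
$v^\perp/\gen v$, and $Q_v(R)$ is the preimage of
$(R\cap v^\perp)/\gen v$. Since $R=\gen w\oplus(R\cap v^\perp)$, any two
such subspaces satisfy
\begin{equation}\label{sum}
Q_v(R_1+R_2)=Q_v(R_1)\,Q_v(R_2).
\end{equation}

If $V$ has no form, a hyperbolic pair will mean $v\in V^*$ and $w\in V$
with $v(w)=1$. It lies in the summand $U$ of $V=U\oplus E$ if $w\in U$ and
$v(E)=0$. Let $Q_v$ be the group of transvections with axis $\ker v$ and,
dually, let $Q_w$ be the group of transvections with centre $\gen w$.
Define $Q_v(R)$ as before for subspaces containing $w$. Now $u\mapsto uw-w$
identifies $Q_v$ with $\ker v$, so \eqref{sum} still holds.

In all cases $Q_v$ and $Q_w$ are the unipotent radicals of opposite
parabolic subgroups. The group they generate is normalized by both
parabolic subgroups, hence by $S(V)$, and so
\begin{equation}\label{generate}
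\gen{Q_v,Q_w}=S(V).
\end{equation}

From now on, let $\eps_n$ be the infimum of $\eps(C)$ over all $V$ of
dimension $n$, of every type and over every field, and all cosets $C$ of
$S(V)$ in $I(V)$.

\begin{lemma}\label{positive}
We have $\eps_n>0$ for each $n\ge12$.
\end{lemma}

\begin{proof}
Theorem \ref{rank} deals with all but finitely many $V$, so it is enough
to show that each $\eps(C)$ is positive. Suppose that every element of $C$
has exactly one fixed point on $X$. Write $V=E_1\oplus E_2\oplus V_0$,
where the $E_i$ are planes, hyperbolic if there is a form. Every
determinant or spinor norm occurs on $E_i$, so there are elements
$a_i\in C\cap I(E_i)$. They commute, so they fix the same point $x$. The
groups $S(E_2\oplus V_0)$ and $S(E_1\oplus V_0)$ centralize $a_1$ and $a_2$
respectively, and so fix $x$. They generate $S(V)$, by \eqref{sum} and
\eqref{generate} applied to a hyperbolic pair in $V_0$. Thus $\gen C$
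fixes $x$.
\end{proof}

Next comes the substitute for a cycle. Put $\kappa=1$ in the linear and
unitary cases, and $\kappa=2$ otherwise. Let $e=\kappa j$, where $j\ge2$
and $m=n-e\ge12$. A \emph{cycle torus of length $e$} is, for some
decomposition $V=U\oplus E$ with $\dim E=e$, a maximal torus $T$ of $I(E)$
corresponding to a single (signed) cycle in the Weyl group. Explicitly, $T$
is a cyclic group of elements $\lambda\in\overline{\F}_q^{\,\times}$ acting
as follows.
$$
\begin{array}{l|l|l}
V&\text{equation for }T&\text{eigenvalues on }E\ \ (0\le i<j)\\ \hline
\text{linear}&\lambda^{q^j}=\lambda&\lambda^{q^i}\\
\text{unitary}&\lambda^{(-q)^j}=\lambda&\lambda^{(-q)^i}\\
\text{symplectic, orthogonal}&\lambda^{q^j}=\lambda&\lambda^{\pm q^i}\\
\text{symplectic, orthogonal}&\lambda^{q^j}=\lambda^{-1}&\lambda^{\pm q^i}
\end{array}
$$
So there are $\kappa$ kinds of cycle torus of each length. In the
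orthogonal case the two kinds have $E$ of plus and of minus type, and both
occur in $V$.

Call $t\in T$ \emph{separable} if its $e$ eigenvalues on $E$ are distinct.
Then $T$ is the centralizer of $t$ in the isometry group of $E$. Moreover,
as a $\gen t$-module, $E$ is either irreducible or the sum of two
nonisomorphic irreducible totally isotropic subspaces. In the linear case
it is irreducible.

The next lemma is all that we need to know about subgroups.

\begin{lemma}\label{factor}
Let $H$ be a proper subgroup of $S(V)$, and let $N$ be generated by the
elements $z\in H$ with $\dim[V,z]\le2$. Let $T$ be a cycle torus, with
decomposition $V=U\oplus E$. If $H$ contains $S(U)$ and a separable element
$t\in T$, then the $N$-module $V$ has a composition factor of dimension
$\dim U$.
\end{lemma}

\begin{proof}
By \eqref{generate} we have $S(U)\le N$. Let $(v,w)$ be a hyperbolic pair
in $U$. Choose a subspace $R\ge U$ maximal subject to $Q_v(R)\le H$; note
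that $U$ itself satisfies this condition. The condition does not depend on
the pair, because $S(U)$ is transitive on the possible $\gen v$ and
preserves every subspace containing $U$.

Suppose that $z\in H$ fixes both members of some hyperbolic pair $(v,w)$ in
$U$. Then $H$ contains $zQ_v(R)z^{-1}=Q_v(zR)$, and so contains
$Q_v(R+zR)$ by \eqref{sum}. Hence $zR=R$. This applies to $t$. It also
applies to each generator $z$ of $N$, since $z$ fixes pointwise a subspace
of codimension at most $2$ in $U$ (and in $U^*$ in the linear case), and
$\dim U\ge12$. Thus $R=U\oplus(R\cap E)$ is invariant under both $t$ and
$N$.

Suppose that $V$ has a form. By \eqref{generate}, $R\ne V$. So the
$t$-invariant subspace $R\cap E$ is totally isotropic, and is therefore the
radical of $R$. It follows that $R/(R\cap E)\cong U$ is an $N$-module. It
is irreducible because $S(U)\le N$.

In the linear case $R$ is $U$ or $V$. So either $U$ is an irreducible
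$N$-submodule of $V$, or $Q_v\le H$. Dually, either $U^*$ is an irreducible
$N$-submodule of $V^*$, or $Q_w\le H$. By \eqref{generate}, $H$ cannot
contain both $Q_v$ and $Q_w$.
\end{proof}

It remains to count. Fix a coset $C$ of $S=S(V)$ in $I(V)$. For a cycle
torus $T$, put
$$D_T=C\cap(I(U)\times T).$$
This is a union of $|T|$ cosets of $S(U)$, one for each element of $T$. Let
$D_T^*$ consist of those $g\in D_T$ for which $g|_E$ is separable and shares
no eigenvalue with $g|_U$.

\begin{lemma}\label{count}
Let $n$ be larger than a suitable absolute constant, and consider only
cycle tori of length $e\ge\sqrt n$.
\begin{enumerate}
\item The group $T\cap S$ contains a separable element. In each coset of
$T\cap S$ contained in $D_T$, the proportion of elements lying in $D_T^*$
is at least $1-1/n$.
\item For each $g\in C$, the lengths of the cycle tori $T$ with
$g\in D_T^*$ have sum at most $n$.
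\item For each possible length $e$, the sum of $|D_T|$ over the cycle tori
of that length is at least $\kappa|C|/e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\lambda\in T$ is not separable, then
$\lambda^{q^i}=\lambda^{\pm1}$ for some $0<i<j$. Since
$\lambda^{q^j}=\lambda^{\pm1}$, we may replace $i$ by $j-i$, and so take
$i\le j/2$. There are thus at most $\sum_{1\le i\le j/2}2q^i\le4q^{j/2}$
such $\lambda$. Each of the $e$ eigenvalues is an injective function of
$\lambda$, so at most $em\le n^2$ elements of $T$ share an eigenvalue with
a given map on $U$. On the other hand $|T\cap S|\ge(q^j-1)/(q+1)$. Both
assertions follow, because $j\ge\sqrt n/2$ gives
$$
\frac{(4q^{j/2}+n^2)(q+1)}{q^j-1}\le(4+n^2)\,2^{3-j/2}\le\frac1n
$$
for large $n$.

(2) If $g\in D_T^*$, the eigenvalues of $g|_E$ are simple eigenvalues of
$g$. They form one orbit under $\lambda\mapsto\lambda^q$ in the linear
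case, under $\lambda\mapsto\lambda^{-q}$ in the unitary case, and under the
two maps $\lambda\mapsto\lambda^{\pm q}$ otherwise. This orbit determines
$E$ and $U$, and hence determines $T$ as the centralizer of $g|_E$.
Distinct orbits are disjoint.

(3) The normalizer of $T$ in the isometry group of $E$ permutes the $e$
characters of $T$ listed in the table. They are faithful, so an element
that fixes one of them centralizes $T$, and lies in $T$ by (1). The
normalizer therefore has order at most $e|T|$. It follows that $T$ has at
least $|S|/(e|T||S(U)|)$ conjugates under the isometry group of $V$. Each
contributes $|T||S(U)|$ to the sum, and there are $\kappa$ kinds of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Let $n$ be large, and let $L=\gen C$ act on $X$ with $S$ transitive and
$|X|>1$. We show that $\Delta(C,X)$ is at least the right side of
\eqref{rec} for some admissible $M$. For each $n$ there are only finitely
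many pairs $(\kappa,M)$, so the theorem will then follow from Lemmas
\ref{orbit}(2), \ref{positive} and \ref{recurrence}.

For $x\in X$, let $N_x$ be generated by the elements $z\in S_x$ with
$\dim[V,z]\le2$. Let $Z$ be the set of dimensions of the composition
factors of $V$ under $N_x$. As before, $Z$ does not depend on $x$ and
$|Z|\le\sqrt{2n}$. So we may take
$$
M=\{m:12\le m\le n-\sqrt n,\ \ m\equiv n\bmod\kappa\}\setminus Z.
$$

Let $T$ be a cycle torus of length $e=n-m$, where $m\in M$. Put $A=T\cap L$
and $Y=X^A$. The group $L\cap(I(U)\times T)$ centralizes $A$, and it acts
on $Y$ through its restriction to $U$. Let $D$ be one of the cosets of
$S(U)$ that make up $D_T$. If $\gen D$ fixed a point $x\in Y$, then $S_x$
would contain $S(U)$ and $T\cap S$. Lemmas \ref{count}(1) and \ref{factor}
would then give $m\in Z$. So there is no such point, and the mean of
$|f_Y-1|$ on $D$ is at least $\eps_m$.

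The function $f_Y$ is constant on the cosets of $T\cap S$ in $D_T$. Hence
Lemmas \ref{key} and \ref{count}(1) give
$$
\sum_{g\in D_T^*}|f_X(g)-1|
\ge\Bigl(1-\frac1n\Bigr)\sum_{g\in D_T}|f_Y(g)-1|
\ge\Bigl(1-\frac1n\Bigr)|D_T|\,\eps_m .
$$
Sum over all these $T$ with weight $e/n$. By parts (2) and (3) of Lemma
\ref{count},
$$
\Delta(C,X)\ge\frac1{|C|}\sum_T\frac en\sum_{g\in D_T^*}|f_X(g)-1|
\ge\Bigl(1-\frac1n\Bigr)\frac\kappa n\sum_{m\in M}\eps_m,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the classification, all but finitely many nonabelian finite simple
groups have the form $G=S/Z(S)$, where $S$ is covered by Theorem \ref{rank}
with $\ell=10$, by Theorem \ref{alt}, or by Theorem \ref{class}. Regard $X$
as an $S$-set and take $C=S$. Lemma \ref{orbit}(1) gives
$\delta(G,X)\ge\eps(S)/2$, and the three theorems bound this away from
zero. For each of the finitely many remaining groups, Jordan's theorem
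gives $\delta(G,X)\ge1/|G|$.
\end{proof}

\end{document}
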